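\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hphi}{\widehat\varphi}
\newcommand{\hpsi}{\widehat\psi^*}
\newcommand{\hd}{\widehat d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{On the compactification of the nonlinear Poincar\'e flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crovisier and Yang have shown that the rescaled nonlinear Poincar\'e flow of a vector field extends over a compact space and carries compatible identifications. We give a short proof of their theorem by writing down the differential equation which generates this flow. No assumption on the singularities is needed.
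\smallskip

\noindent
\emph{Mathematics Subject Classification:} 37C10, 37D30.\\
\emph{Keywords:} Singular flow, Poincar\'e flow, compactification, standard system.
\end{abstract}

\section{Introduction}

Near a regular orbit, a flow can be studied through its holonomies between small transverse discs. When the orbit approaches a singularity these discs shrink, and the uniformity that one has for diffeomorphisms is lost. Crovisier and Yang~\cite{CY2} recover it by placing all the holonomies, suitably rescaled, in a family with a compact parameter space. The purpose of this paper is to give a simpler proof of their result.

Let $X$ be a $C^k$ vector field, $k\geq 1$, on a smooth closed Riemannian manifold $M$, and let $(\varphi_t)_{t\in\RR}$ be its flow. We write $\Sing(X)$ for the set of its zeros and $M^*=M\setminus\Sing(X)$ for the set of \emph{regular} points. The spaces $\cN_x=X(x)^\perp$ form the \emph{normal bundle} $\cN\to M^*$. The two following notions are taken from~\cite{CY2}.

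\begin{Definition}\label{d.flow}
Consider a continuous flow $\varphi$ on a compact metric space $(K,d)$ and a continuous Riemannian vector bundle $\cN\to K$. A continuous family of $C^k$ diffeomorphisms $\psi_t\colon\cN_x\to\cN_{\varphi_t(x)}$, $(x,t)\in K\times\RR$, is a \emph{local $C^k$ fibered flow} if it preserves the $0$-section and if, for some $\beta_0>0$, the equality
$$\psi_{t_1+t_2}(u)=\psi_{t_2}(\psi_{t_1}(u))$$
holds whenever $\psi_{st_1}(u)$ and $\psi_{st_2}(\psi_{t_1}(u))$ have norm at most $\beta_0$ for all $s\in[0,1]$.
\end{Definition}

\begin{Definition}\label{d.identification}
Let $U\subset K$ be open. A continuous family of $C^k$ diffeomorphisms $\fh_{y,x}\colon\cN_y\to\cN_x$, defined when $x,y\in U$ are close, is a \emph{$C^k$ identification} on $U$ if there are $\beta_0,r_0>0$ such that
$$\fh_{z,x}(\fh_{y,z}(u))=\fh_{y,x}(u)$$
whenever $x,y,z\in U$, $d(z,x)<r_0$, $d(z,y)<r_0$ and $u\in\cN_y$, $\|u\|<\beta_0$.
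\end{Definition}
The \emph{compatibility} of an identification with a local fibered flow consists of four properties, which are listed in Section~\ref{ss.compatible}.

If $x$ is regular, $t\in\RR$ and $w\in\cN_x$ is small, the orbit of $\exp_x(w)$ crosses a small disc of $\exp_{\varphi_t(x)}(\cN_{\varphi_t(x)})$ at a unique time close to $t$. Writing the crossing point as $\exp_{\varphi_t(x)}(\psi_t(w))$ defines the \emph{nonlinear Poincar\'e flow} $\psi$. The \emph{rescaled nonlinear Poincar\'e flow} is
$$\psi_t^*(u)=\|X(\varphi_t(x))\|^{-1}\,\psi_t(\|X(x)\|\,u).$$

\begin{maintheorem}
Consider a $C^k$ vector field $X$, $k\geq1$, on a closed manifold $M$, an invariant compact set $\Lambda$, and its regular part $\Lambda^*=\Lambda\setminus\Sing(X)$. One can find a compact metric space $\hL$ with a continuous flow $\hphi$, a Riemannian vector bundle $\hN\to\hL$ of rank $\dim M-1$, and a local $C^k$ fibered flow $\hpsi$ on $\hN$, with the following properties:
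\begin{itemize}
\item[--] an injective map $i\colon\Lambda^*\to\hL$ with open image conjugates $\varphi|_{\Lambda^*}$ to $\hphi|_{i(\Lambda^*)}$;
\item[--] $i$ lifts to an isometric bundle isomorphism $I\colon\cN|_{\Lambda^*}\to\hN|_{i(\Lambda^*)}$;
\item[--] over $i(\Lambda^*)$ one has $\hpsi=I\circ\psi^*\circ I^{-1}$ near the $0$-section.
\end{itemize}
In addition, there is $C>0$ such that each open set $\widehat U\subset\hL$ whose closure is contained in $i(\Lambda^*)$ carries a $C^k$ identification compatible with $(\hpsi_{Ct})_{t\in\RR}$.
\end{maintheorem}

This is the Main Theorem of~\cite{CY2}, without the hypothesis made there that $DX(\sigma)$ is invertible at the singularities $\sigma\in\Lambda$. Our $\hpsi$ will moreover satisfy the flow property on the whole bundle. In the statement printed in~\cite{CY2}, the closure of $\widehat U$ is ``disjoint from'' $i(\Lambda^*)$. Since $i(\Lambda^*)$ is dense in $\hL$, both there and here, only the empty set satisfies that condition. The proof in~\cite[Section 8]{CY2} deals with sets at positive distance from the singularities, and we have stated the theorem accordingly.

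The first part of the theorem appeared in~\cite{CY1}. In~\cite{CY1,CY2} it is proved in several steps. The singularities are blown up; the direction of $X$ and the ratio $\|X(x)\|/\|X(\varphi_t(x))\|$ are extended to the blowup; two auxiliary nonlinear flows on $TM$ are compactified; the crossing time is obtained from the implicit function theorem; finally the local maps are glued to linear ones and iterated. Xiao~\cite{X} has given an elementary account of the blowup argument for $k=1$, without the identifications. The proof of the compatibility in~\cite{CY2} relies in addition on two estimates of Gan and Yang~\cite{GY}, which are applied inductively along the orbits.

Here we extend the generator of $\psi^*$ instead of the maps $\psi_t^*$. The crossing time is only known implicitly, but its derivative with respect to $t$ is an explicit quotient~\eqref{e.generator}. In the resulting formula for the generator one never divides by $\|X(x)\|$, so that it still makes sense at a singularity, and no limit has to be computed. One multiplies it by a bump function and integrates. This gives at once the global diffeomorphisms, their regularity, the flow property, and a bound on the time change along orbits of any length (Proposition~\ref{p.flow}). The compatibility follows from this bound and from one flow box inequality.

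Several ingredients come from earlier works. Describing the orbits near a given one by a nonautonomous equation in moving normal frames is the idea of Liao's standard systems~\cite{Li1} (see also~\cite{SY}), and the rescaling by $\|X\|$ is also due to him~\cite{Li2,GY}. The space $\hL$ is the oriented version of the compactification of Li, Gan and Wen~\cite{LGW} for the linear Poincar\'e flow; the latter is mentioned in~\cite{CY2} as another description of the blowup. Lemma~\ref{l.box} is a form of the flow box theorem of X.~Wen and L.~Wen~\cite{WW}, which we reprove. A smoothed version of the metric of Section~\ref{ss.box} is used in~\cite{BCLLY}. The identifications and the reparametrization $\theta$ in Section~\ref{s.identifications} are defined as in~\cite{CY2}. No result of these papers is used in the proof.

\paragraph{Notations.}
A family of $C^k$ maps is \emph{continuous} if, in local trivializations, the derivatives of order $0,\dots,k$ are jointly continuous in the variable and the parameter. This property is stable under composition, under inversion of diffeomorphisms, and under integration of differential equations: the time-$t$ maps of a continuous family of time-dependent $C^k$ vector fields form a continuous family of $C^k$ maps, and in the autonomous case $t$ may be counted among the variables (see~\cite[Chapter V]{H}).

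We denote by $\nabla$ the Levi-Civita connection and by $\nabla_t$ the covariant derivative along a curve. We fix a smooth function $\chi\colon\RR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

\section{Rescaled charts}

\subsection{The \emph{extended flow} $(\hphi_t)_{t\in\RR}$ on $\hL$ and the bundle $\hN$}\label{ss.base}
On the unit tangent bundle $T^1M$ we consider the continuous flow $\hphi$ and the embedding $i\colon M^*\to T^1M$ given by
$$\hphi_t(x,e)=\Big(\varphi_t(x),\frac{D\varphi_t\cdot e}{\|D\varphi_t\cdot e\|}\Big),\qquad i(x)=\Big(x,\frac{X(x)}{\|X(x)\|}\Big).$$
Since $D\varphi_t\cdot X=X\circ\varphi_t$, we have $\hphi_t\circ i=i\circ\varphi_t$. Let $\hL$ be the closure of $i(\Lambda^*)$. It is compact and invariant; its distance $\hd$ is the Sasaki distance of $T^1M$, truncated at $1$. For a point $a=(x,e)$ of $\hL$ we always write
$$m=\|X(x)\|,\qquad \kappa=\langle\nabla_eX,e\rangle,\qquad \hN_a=e^\perp\subset T_xM,$$
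and $Q$ is the orthogonal projection onto $\hN_a$. By continuity, $x\in\Lambda$ and $X(x)=me$. Hence $i(\Lambda^*)=\{m>0\}$ is open in $\hL$. We have $\hN_{i(x)}=\cN_x$, and we let $I$ be the identity on each fiber. This gives the first two items of the Main Theorem.

The variational equation $\nabla_tv=\nabla_vX$, satisfied by $v=D\varphi_t\cdot e$, shows that along any orbit of $\hphi$ in $\hL$,
\begin{equation}\label{e.base}
\dot x=me,\qquad \dot m=\kappa m,\qquad \nabla_te=\nabla_eX-\kappa e.
\end{equation}

\subsection{The \emph{rescaled vector fields} $Y_a$}
Fix $\alpha_0>0$ such that $\alpha_0\max\|X\|$ is smaller than the injectivity radius of $M$ and $\alpha_0\max\|\nabla X\|\leq1/2$. Let $X_x(w)=D\exp_x(w)^{-1}\cdot X(\exp_x(w))$ be the expression of $X$ in the exponential chart at $x$; it is $C^k$ in $(x,w)$. For $a=(x,e)\in\hL$ and $v\in T_xM$ with $\|v\|\leq\alpha_0$, we set
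$$E_x(v)=\exp_x(mv),\qquad Y_a(v)=e+\int_0^1DX_x(smv)\cdot v\;ds.$$

\begin{Lemma}\label{l.Y}
$(Y_a)_{a\in\hL}$ is a continuous family of $C^k$ vector fields, with $Y_a(0)=e$. When $x$ is regular, the chart $E_x$ sends $Y_a$ to $X$:
\begin{equation}\label{e.Y}
X(E_x(v))=DE_x(v)\cdot Y_a(v).
\end{equation}
\end{Lemma}
\begin{proof}
If $m>0$, then $Y_a(v)=X_x(mv)/m$, which is~\eqref{e.Y}. If $m=0$, then $Y_a(v)=e+DX_x(0)\cdot v$. In both cases $DY_a(v)=DX_x(mv)$, and this is a continuous family of $C^{k-1}$ maps.
\end{proof}

\subsection{The \emph{rescaled distance} $d^*$ and the \emph{flow boxes} $F_x$}\label{ss.box}
Let $d^*$ be the length distance on $M^*$ for the norms $\|\cdot\|/\|X\|$ (it is infinite between different components). The flow $\varphi$ has unit speed for these norms, and $\|Di\|\leq1+\|\nabla X\|/\|X\|$. Hence, for any constant $L>\max(\|X\|+\|\nabla X\|)$,
\begin{equation}\label{e.lipschitz}
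d^*(z,\varphi_s(z))\leq|s|,\qquad \hd(i(x),i(z))\leq L\,d^*(x,z).
\end{equation}
Let $x\in\Lambda^*$. On the ball of $M$ with center $x$ and radius $\alpha_0m$, the norm of $X$ lies in $[m/2,2m]$. So the regular points outside this ball are at $d^*$-distance at least $\alpha_0/2$ from $x$, and
\begin{equation}\label{e.chart}
\tfrac12\|v\|\leq d^*(x,E_x(v))\leq2\|v\|\qquad\text{for }\|v\|\leq\alpha_0.
\end{equation}
We identify a pair $p=(s,u)\in\RR\times\hN_a$ with the vector $se+u\in T_xM$. For $x\in\Lambda^*$ we define
$$F_x(s,u)=\varphi_s(E_x(u)).$$

\begin{Lemma}\label{l.box}
If $\alpha\in(0,\alpha_0/2)$ is small enough, $(F_x)_{x\in\Lambda^*}$ is a continuous family of $C^k$ embeddings of the balls $\{\|p\|\leq\alpha\}$. The image of $F_x$ contains every $z$ such that $d^*(x,z)<\alpha/4$, and
\begin{equation}\label{e.box}
\|p\|\leq4\,d^*(x,F_x(p))\qquad\text{for }\|p\|\leq\alpha.
\end{equation}
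\end{Lemma}
\begin{proof}
For $a\in\hL$, let $G_a(s,u)$ be the image of $u$ by the time-$s$ map of $Y_a$. This is a continuous family of $C^k$ maps near $0$, with $G_a(0)=0$ and $DG_a(0)=\id$. Since $\hL$ is compact, for $\alpha$ small every $G_a$ is defined on $\{\|p\|\leq\alpha\}$ and satisfies $\|DG_a-\id\|\leq1/2$ there. Thus $G_a$ is an embedding and $\frac12\|p\|\leq\|G_a(p)\|\leq\frac32\|p\|$. Its image contains each $v$ with $\|v\|\leq\alpha/2$, because $p\mapsto v+p-G_a(p)$ is a contraction of the ball. By~\eqref{e.Y} we have $F_x=E_x\circ G_{i(x)}$, and we conclude with~\eqref{e.chart}.
\end{proof}

\section{Compactification of the rescaled Poincar\'e flow}

\subsection{The \emph{generator} $V$ on $\hN$}
Splitting the differential of $\exp\colon TM\to M$ into its vertical and horizontal parts, we can write, for any $C^1$ curve $(x(t),w(t))$ in $TM$ with $\|w\|$ smaller than the injectivity radius,
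$$\tfrac d{dt}\exp_x(w)=D\exp_x(w)\cdot\big(\nabla_tw+A_x(w)\cdot\dot x\big).$$
Here $A_x(w)$ is an endomorphism of $T_xM$ which depends smoothly on $(x,w)$, and $A_x(0)=\id$. (For a flat metric, $A\equiv\id$.) Let us put
$$Z_a(u)=A_x(mu)\cdot e+\kappa u.$$
If $a(t)=(x(t),e(t))$ is an orbit of $\hphi$ and $u(t)\in\hN_{a(t)}$ is a $C^1$ curve with $\|u\|\leq\alpha_0$, we take $w=mu$ and obtain from~\eqref{e.base}:
\begin{equation}\label{e.moving}
\tfrac d{dt}E_x(u)=DE_x(u)\cdot\big(\nabla_tu+Z_a(u)\big),\qquad
\langle\nabla_tu,e\rangle=-\langle u,\nabla_eX\rangle.
\end{equation}
The second equality is the derivative of $\langle u,e\rangle=0$.

In view of~\eqref{e.Y}, the point $E_x(u)$ has velocity $\lambda X$ as soon as $\nabla_tu=\lambda Y_a(u)-Z_a(u)$. The component of this equation along $e$ determines the number $\lambda$. We therefore define, for every $a\in\hL$ and every small $u\in\hN_a$,
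\begin{equation}\label{e.generator}
\lambda_a(u)=\frac{\langle Z_a(u),e\rangle-\langle u,\nabla_eX\rangle}{\langle Y_a(u),e\rangle},\qquad
V_a(u)=Q\big(\lambda_a(u)Y_a(u)-Z_a(u)\big).
\end{equation}
We have $Y_a(0)=Z_a(0)=e$. By Lemma~\ref{l.Y} and compactness, $\lambda_a$ and $V_a$ are thus continuous families of $C^k$ maps on balls of uniform radius, with $\lambda_a(0)=1$ and $V_a(0)=0$. We now fix $L$ large, and then $\alpha$ as in Lemma~\ref{l.box}, so that these maps are defined for $\|u\|\leq2\alpha$ and satisfy there
\begin{equation}\label{e.lambda}
|\lambda_a(u)-1|\leq L\|u\|\leq1/2.
\end{equation}
Let $\overline\lambda$ and $\overline V$ be their products with $\chi(\|u\|/\alpha)$, extended by $0$ to the whole of $\hN$.

\subsection{The \emph{extended rescaled Poincar\'e flow} $(\hpsi_t)_{t\in\RR}$ on $\hN$}

\begin{Proposition}\label{p.flow}
The solutions $u(t)\in\hN_{\hphi_t(a)}$ of the equation
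\begin{equation}\label{e.ode}
Q\nabla_tu=\overline V(u)
\end{equation}
define a flow $(\hpsi_t)_{t\in\RR}$ on $\hN$. It preserves the $0$-section and induces a continuous family of $C^k$ diffeomorphisms between the fibers.

Let $\tau_u(t)=\int_0^t\overline\lambda(\hpsi_s(u))\,ds$. Consider $x\in\Lambda^*$, $u\in\cN_x$ and an interval $J\ni0$ on which $\|\hpsi_t(u)\|\leq\alpha$. Then for all $t\in J$,
\begin{equation}\label{e.track}
E_{\varphi_t(x)}(\hpsi_t(u))=\varphi_{\tau_u(t)}(E_x(u)),\qquad|\dot\tau_u(t)-1|\leq L\|\hpsi_t(u)\|\leq1/2.
\end{equation}
\end{Proposition}
\begin{proof}
Along the orbits of $\hphi$, the linear equation $\nabla_tu=-\langle u,\nabla_te\rangle e$ has coefficients which are continuous in $(a,t)$, by~\eqref{e.base}. It preserves $\langle u,e\rangle$, and it preserves $\|u\|$ when $u\perp e$. So it defines a continuous family of linear isometries $R_t\colon\hN_a\to\hN_{\hphi_t(a)}$. For $u(t)=R_t\xi(t)$ we have $Q\nabla_tu=R_t\dot\xi$, and~\eqref{e.ode} becomes
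$$\dot\xi=R_t^{-1}\,\overline V(R_t\xi),\qquad\xi\in\hN_a.$$
The right-hand side is a family of $C^k$ vector fields, continuous in $(a,t)$, which vanish at $0$ and outside the ball of radius $2\alpha$. Hence the solutions are unique, exist for all times, and give a continuous family of $C^k$ diffeomorphisms fixing $0$. Since~\eqref{e.ode} is invariant under time translations, uniqueness implies $\hpsi_{t+s}=\hpsi_t\circ\hpsi_s$.

For the second part, let $u(t)=\hpsi_t(u)$, $t\in J$. The vectors $\nabla_tu$ and $\lambda Y-Z$, evaluated at $u(t)$, have the same normal component by~\eqref{e.ode}. They have the same component along $e$ by~\eqref{e.moving} and the definition of $\lambda$. So they are equal. By~\eqref{e.moving} and~\eqref{e.Y}, the curve $z(t)=E_{\varphi_t(x)}(u(t))$ then satisfies $\dot z=\dot\tau_u(t)X(z)$, hence $z(t)=\varphi_{\tau_u(t)}(z(0))$. The bound on $\dot\tau_u$ is~\eqref{e.lambda}.
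\end{proof}

\subsection{Proof of the first part of the Main Theorem}
Only the third item remains to be checked. The continuous function $(t,u)\mapsto\|(t-\tau_u(t),\hpsi_t(u))\|$ vanishes on the $0$-section. Given $T>0$, there is by compactness $\beta>0$ such that it is smaller than $\alpha$ when $|t|\leq T$ and $\|u\|\leq\beta$. For such $t$ and $u\in\cN_x$, with $x\in\Lambda^*$, formula~\eqref{e.track} reads
$$\varphi_t(E_x(u))=F_{\varphi_t(x)}\big(t-\tau_u(t),\hpsi_t(u)\big).$$
Thus $\varphi_t(E_x(u))$ belongs to the flow box at $\varphi_t(x)$, and its orbit segment in this box crosses the normal disc $\{s=0\}$ exactly at $E_{\varphi_t(x)}(\hpsi_t(u))$. By definition of $\psi^*$, this crossing point is $E_{\varphi_t(x)}(\psi_t^*(u))$. Hence $\hpsi_t=\psi^*_t$ for $|t|\leq T$ on the ball of radius $\beta$ of every fiber $\cN_x$, $x\in\Lambda^*$. \qed

\section{Identifications}\label{s.identifications}

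\subsection{The compatibility conditions}\label{ss.compatible}
We recall~\cite[Definition 7.1]{CY2}, in the setting of Definitions~\ref{d.flow} and~\ref{d.identification}. Let ${\rm Lip}_{1+\rho}$ be the set of increasing bi-Lipschitz homeomorphisms of $\RR$ with Lipschitz constant less than $1+\rho$.

\begin{Definition}\label{d.compatible}
An identification $\fh$ on $U$, with constants $\beta_0,r_0$, is \emph{compatible} with $(\psi_t)_{t\in\RR}$ when the following four properties hold.
\begin{itemize}
\item[--] \emph{No small period.} Given $\varepsilon>0$, there is $r>0$ such that the conditions $x\in\overline U$, $|t|\leq2$ and $d(x,\varphi_t(x))<r$ imply $|t|<\varepsilon$.

\item[--] \emph{Local injectivity.} Given $\delta>0$, there is $\beta>0$ such that, if $x,y\in U$ satisfy $d(x,y)<r_0$ and $\|\fh_{y,x}(0)\|\leq\beta$, then $d(\varphi_t(y),x)\leq\delta$ for some $|t|\leq1/4$.

\item[--] \emph{Local invariance.} If $x,y\in U$, $|t|\leq2$, and both $y$ and $\varphi_t(y)$ are $r_0$-close to $x$, then $\fh_{\varphi_t(y),x}\circ\psi_t=\fh_{y,x}$ on the ball $B(0,\beta_0)\subset\cN_y$.

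\item[--] \emph{Global invariance.} Given $\delta,\rho>0$, there are $r,\beta>0$ as follows. Let $y,y'\in U$ with $d(y,y')<r$, let $u'\in\cN_{y'}$ and $u=\fh_{y',y}(u')$. Let $J,J'$ be intervals containing $0$ such that $\|\psi_t(u)\|<\beta$ on $J$ and $\|\psi_t(u')\|<\beta$ on $J'$. Then there is $\theta\in{\rm Lip}_{1+\rho}$ with $\theta(0)=0$ such that, writing
$$J_0=J\cap\theta^{-1}(J'),\qquad y_t=\varphi_t(y),\qquad y'_t=\varphi_{\theta(t)}(y'),$$
one has:
\begin{itemize}
\item[\rm 1.] $d(y_t,y'_t)<\delta$ for all $t\in J_0$.
\item[\rm 2.] If $v\in\cN_y$ satisfies $\|\psi_t(v)\|<\beta$ on $J_0$, and $v'=\fh_{y,y'}(v)$, then for all $t\in J_0$:
\begin{itemize}
\item[\rm i)] $\|\psi_{\theta(t)}(v')\|<\delta$;
\item[\rm ii)] $\fh_{y'_t,y_t}(\psi_{\theta(t)}(v'))=\psi_t(v)$, provided that $y_t\in U$.
\end{itemize}
\end{itemize}
\end{itemize}
\end{Definition}
The point $\varphi_t(y)$ in the Local invariance and the point $y'_t$ in (2.ii) may lie slightly outside $U$. We will define $\fh$ on a neighborhood of $\overline U$, so that these cases are covered too.

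\subsection{Construction of the maps $\fh_{y,x}$}
From now on we identify $\Lambda^*$ with $i(\Lambda^*)$ and write $\varphi,\psi,U$ for $\hphi,\hpsi,\widehat U$. The distance in Definitions~\ref{d.identification} and~\ref{d.compatible} is $\hd$. We set
$$C=\alpha/30.$$
Let $W\subset\Lambda^*$ be a compact neighborhood of $\overline U$. The distances $\hd$ and $d^*$ define the same topology on the open set $\Lambda^*$. By compactness, for each $\varepsilon>0$ there is $r(\varepsilon)>0$ such that
\begin{equation}\label{e.uniform}
x\in\overline U,\ \ y\in\hL,\ \ \hd(x,y)<r(\varepsilon)\quad\Longrightarrow\quad y\in W\ \text{ and }\ d^*(x,y)<\varepsilon.
\end{equation}

Take $x,y\in W$ with $d^*(x,y)\leq C$, and $u\in\cN_y$ with $\|u\|\leq2C$. By~\eqref{e.chart},
$$d^*(x,E_y(u))\leq d^*(x,y)+2\|u\|<\alpha/4.$$
Lemma~\ref{l.box} allows us to define $g_{y,x}(u)\in\cN_x$ as the second coordinate of $F_x^{-1}(E_y(u))$. This is a continuous family of $C^k$ maps, and $g_{x,x}=\id$. With $P=Dg_{y,x}(0)$ we define, on the whole fiber $\cN_y$,
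$$\fh_{y,x}(u)=Pu+\chi(\|u\|/C)\,\big(g_{y,x}(u)-Pu\big).$$
This map is the identity when $y=x$, and it equals $P$ for $\|u\|\geq2C$. Since $W$ is compact, there is $\eta\in(0,C/16)$ such that, if $d^*(x,y)\leq\eta$, then $P$ is invertible and $\|P^{-1}D\fh_{y,x}-\id\|\leq1/2$ everywhere. For these pairs the maps $\fh_{y,x}\colon\cN_y\to\cN_x$ form a continuous family of $C^k$ diffeomorphisms.

By Lemma~\ref{l.box}, for $x,y\in W$ with $d^*(x,y)\leq\eta$ and $u\in\cN_y$ with $\|u\|\leq C$:
\begin{itemize}
\item[(a)] $E_y(u)=F_x(s,\fh_{y,x}(u))$ for some $s$ such that $\|(s,\fh_{y,x}(u))\|\leq4d^*(x,y)+8\|u\|$. This bound is at most $9C$, and at most $C$ when $\|u\|\leq\eta$.
\item[(b)] If $E_y(u)=F_x(s,w)$ and $\|(s,w)\|\leq\alpha$, then $w=\fh_{y,x}(u)$.
\end{itemize}

We take $r_0=r(\eta)/2$, and $\beta_0\in(0,\eta)$ so small that $\|\psi_t(u)\|\leq C$ whenever $\|u\|\leq\beta_0$ and $|t|\leq2C$. For $x,y,z,u$ as in Definition~\ref{d.identification}, the three points are $\eta$-close to each other for $d^*$. Applying (a) twice,
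$$E_y(u)=\varphi_s\big(E_z(\fh_{y,z}(u))\big)=F_x\big(s+s',\fh_{z,x}(\fh_{y,z}(u))\big),$$
where the last pair has norm at most $10C$. By (b), $\fh_{z,x}(\fh_{y,z}(u))=\fh_{y,x}(u)$. Hence $\fh$ is a $C^k$ identification on $U$.

\subsection{The three local properties}
We check them for the flows $(\varphi_{Ct})_{t\in\RR}$ and $(\psi_{Ct})_{t\in\RR}$.
\smallskip

\noindent\emph{No small period.} For $|t|\leq2$ we have $\varphi_{Ct}(x)=F_x(Ct,0)$, so $C|t|\leq4d^*(x,\varphi_{Ct}(x))$ by~\eqref{e.box}. It is enough to take $r=r(C\varepsilon/4)$.
\smallskip

\noindent\emph{Local injectivity.} By (a) we have $\varphi_{-s}(y)=E_x(\fh_{y,x}(0))$ with $|s|\leq4\eta\leq C/4$. By~\eqref{e.lipschitz} and~\eqref{e.chart}, $\hd(\varphi_{-s}(y),x)\leq2L\|\fh_{y,x}(0)\|$. We take $\beta=\delta/(2L)$ and $t=-s/C$.
\smallskip

\noindent\emph{Local invariance.} For $\|u\|<\beta_0$ and $|t|\leq2$, formula~\eqref{e.track} and (a) give
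$$E_{\varphi_{Ct}(y)}(\psi_{Ct}(u))=\varphi_{\tau_u(Ct)}(E_y(u))=F_x\big(\tau_u(Ct)+s,\fh_{y,x}(u)\big).$$
Since $|\tau_u(Ct)|\leq3C$, the last pair has norm at most $4C$. We conclude by (b), applied to the points $x,\varphi_{Ct}(y)$ and to the vector $\psi_{Ct}(u)$.

\subsection{The Global invariance}
This property does not depend on the unit of time (replace $\theta$ by $t\mapsto\theta(Ct)/C$), so we prove it for $(\psi_t)_{t\in\RR}$. Given $\delta,\rho>0$, we choose $\beta\in(0,\eta)$ such that
$$72\beta<\min(\delta,C),\qquad16L\beta<\min(\delta,r_0),\qquad\frac{1+L\beta}{1-L\beta}<1+\rho,$$
and we take $r=r(\beta)$. Let $y,y',u,u',J,J'$ be as in Definition~\ref{d.compatible}. By~\eqref{e.uniform}, $d^*(y,y')<\beta$.
\medskip

\noindent\emph{Part 1.} By~\eqref{e.track}, the derivatives of $\tau_u|_J$ and $\tau_{u'}|_{J'}$ lie in $[1-L\beta,1+L\beta]$. We extend these two functions with slope $1$ to homeomorphisms $\sigma,\sigma'$ of $\RR$ and set $\theta=(\sigma')^{-1}\circ\sigma$. Then $\theta$ and $\theta^{-1}$ belong to ${\rm Lip}_{1+\rho}$, $\theta(0)=0$, and $\tau_{u'}\circ\theta=\tau_u$ on the interval $J_0$.

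By (a), $E_{y'}(u')=\varphi_c(E_y(u))$ with $|c|\leq12\beta$. Applying $\varphi_{\tau_u(t)}$ and using~\eqref{e.track}, we get for $t\in J_0$
$$E_{y'_t}(\psi_{\theta(t)}(u'))=\varphi_c\big(E_{y_t}(\psi_t(u))\big).$$
The triangle inequality, with~\eqref{e.lipschitz} and~\eqref{e.chart}, gives
\begin{equation}\label{e.close}
d^*(y_t,y'_t)\leq2\beta+12\beta+2\beta=16\beta,\qquad\text{hence}\quad\hd(y_t,y'_t)<\min(\delta,r_0).
\end{equation}

\noindent\emph{Part 2.} By (a), $E_y(v)=F_{y'}(c',v')$ with $\|(c',v')\|\leq12\beta$. For $t\in J_0$ we define
$$s(t)=c'+\tau_v(t)-\tau_{v'}(\theta(t)),\qquad p(t)=\big(s(t),\psi_{\theta(t)}(v')\big).$$
The function $\|p\|$ is continuous and $\|p(0)\|<\alpha$. Consider any $t\in J_0$ such that $\|p\|\leq\alpha$ between $0$ and $t$. Then~\eqref{e.track} applies to $v$ up to time $t$ and to $v'$ up to time $\theta(t)$, so that
\begin{equation}\label{e.same}
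E_{y_t}(\psi_t(v))=\varphi_{\tau_v(t)+c'}(E_{y'}(v'))=F_{y'_t}(p(t)).
\end{equation}
By~\eqref{e.chart} and~\eqref{e.close}, this point is at $d^*$-distance at most $18\beta$ from $y'_t$. So~\eqref{e.box} gives
$$\|p(t)\|\leq72\beta<\min(\delta,C).$$
As $C<\alpha$, the function $\|p\|$ cannot reach the value $\alpha$ on $J_0$. The last bound and~\eqref{e.same} therefore hold for all $t\in J_0$. This proves (2.i).

Finally,~\eqref{e.same} can be written
$$E_{y'_t}(\psi_{\theta(t)}(v'))=F_{y_t}\big(-s(t),\psi_t(v)\big),$$
where $\|\psi_{\theta(t)}(v')\|\leq C$ and $\|(-s(t),\psi_t(v))\|\leq73\beta<\alpha$. If $y_t\in U$, then $y'_t\in W$ and $d^*(y_t,y'_t)<\eta$ by~\eqref{e.close} and~\eqref{e.uniform}. Property (b) now gives (2.ii). This completes the proof of the Main Theorem. \qed

\begin{thebibliography}{BCLLY}

\bibitem[BCLLY]{BCLLY} J. Buzzi, S. Crovisier, Y. Lima, C. Luo and D. Yang, Symbolic dynamics for non-uniformly hyperbolic flows. ArXiv:2608.14095.

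\bibitem[CY1]{CY1} S. Crovisier and D. Yang, Homoclinic tangencies and singular hyperbolicity for three-dimensional vector fields. ArXiv:1702.05994.

\bibitem[CY2]{CY2} S. Crovisier and D. Yang, On the nonlinear Poincar\'e flow. ArXiv:2311.13306.

\bibitem[GY]{GY} S. Gan and D. Yang, Morse-Smale systems and horseshoes for three dimensional singular flows. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{51} (2018), 39--112.

\bibitem[H]{H} P. Hartman, \emph{Ordinary differential equations}. Wiley, New York (1964).

\bibitem[LGW]{LGW} M. Li, S. Gan and L. Wen, Robustly transitive singular sets via approach of an extended linear Poincar\'e flow. \emph{Discrete Contin. Dyn. Syst.} \textbf{13} (2005), 239--269.

\bibitem[Li1]{Li1} S. Liao, Standard systems of differential equations. \emph{Acta Math. Sinica} \textbf{17} (1974), 100--109, 175--196 and 270--295.

\bibitem[Li2]{Li2} S. Liao, On $(\eta,d)$-contractible orbits of vector fields. \emph{Systems Sci. Math. Sci.} \textbf{2} (1989), 193--227.

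\bibitem[SY]{SY} W. Sun and T. Young, Liao standard systems and nonzero Lyapunov exponents for differential flows. ArXiv:math/0408307.

\bibitem[WW]{WW} X. Wen and L. Wen, A rescaled expansiveness for flows. ArXiv:1706.09702.

\bibitem[X]{X} Q. Xiao, Rescaled Poincar\'e map via blowup of singularities. ArXiv:1709.06241.

\end{thebibliography}
\end{document}
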